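\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\Ext{\operatorname{Ext}}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}
\def\sfu{{\sf u}}
\def\sfw{{\sf w}}
\def\z{\zeta}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[AS-regular algebras with finitely many point modules]
{Non-Koszul 4-dimensional Noetherian AS-regular Algebras with Finitely Many Point Modules}
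\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 4-dimensional noetherian AS-regular algebra generated in degree 1 has two, three or four generators. With four generators, examples having only finitely many point modules have been known since the 1990s. We prove that such examples also exist with two and with three generators. Their potentials come from a cuspidal curve with an automorphism of order 7 or 5, and their regularity is proved by reduction to characteristic 7 or 5. We also show that all their graded automorphisms are scalar and that their Nakayama automorphisms have order 7 or 5. Consequently, they are neither normal extensions of 3-dimensional regular algebras nor twists of Calabi-Yau or $\ZZ^2$-graded algebras.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $k$ denotes an algebraically closed field of characteristic 0, and graded algebras are connected and generated in degree 1. The 3-dimensional noetherian AS-regular algebras were classified by means of their point modules, which form a curve or a surface (\cite{AS}, \cite{ATV}). The classification in dimension 4 is one of the central problems of noncommutative algebraic geometry. By \cite[Lemma 1.3, Proposition 1.4]{LPWZ}, a 4-dimensional noetherian AS-regular algebra has four, three or two generators, and it is Koszul only in the first case. In that case, Van den Bergh observed that six generic quadratic relations define 20 points, and regular algebras with finitely many point modules were constructed in \cite{VVW} and \cite{SV}. See \cite{I} for the present state of the Koszul classification.

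For two or three generators, the main constructions in the literature are of two kinds. The first relies on extra symmetry, namely a $\ZZ^2$-grading (\cite{LPWZ}, \cite{RZ}) or a Nakayama automorphism of Jordan type (\cite{SZL}). The second consists of normal extensions of 3-dimensional regular algebras (\cite{LBSV}, \cite{C}, \cite{CKS}), and these inherit a curve of point modules. To our knowledge, it has remained open whether a non-Koszul 4-dimensional noetherian AS-regular algebra can have only finitely many point modules. We settle this affirmatively for both numbers of generators.

Our starting point is the method of Mori and Ueyama \cite{MU} (see also \cite{MS1}). They encode an algebra in one tensor subject to a cyclic symmetry, and they read off its properties from the multilinear forms that this tensor defines on a product of projective spaces. In dimension 4, the cyclic symmetry becomes an equation which is \emph{linear} in the relations of higher degree once the relations of lower degree are fixed. We solve this equation using a cuspidal curve with the automorphism $t\mapsto \z t+1$, where $\z$ is a primitive $\ell$-th root of unity and $\ell=7$ or $5$. In characteristic $\ell$ this automorphism becomes a translation, and we arrive at Calabi-Yau superpotentials with cuspidal point scheme. For two generators, this is case (3) of the table in \cite{MU}.

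Several ingredients are borrowed. Our equation is a twisted form of the master equation for the potentials of Van den Bergh \cite{VdB}. The passage between $t\mapsto t+1$ and $t\mapsto \z t+1$ is the deformation of Artin-Schreier to Kummer \cite{OSS}. Cremona transformations acting in this way on a cuspidal cubic were studied by McMullen \cite{Mc}. In characteristic $\ell$, we rely on the central extensions of Chirvasitu, Kanda and Smith \cite{CKS}.

The paper is arranged as follows. Section 2 sets up the equation and proves a lifting lemma. In Section 3, we show that for explicit relations of lower degree the equation has an essentially unique solution (Theorem \ref{thm.pot}). This defines a family of algebras $A$ with two generators and one parameter, and a family with three generators and two parameters. For all admissible parameters, which include all algebraically independent ones and some integers, Sections 4 and 5 establish the following results:
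\begin{enumerate}
\item $A$ is a 4-dimensional noetherian AS-regular domain (Theorem \ref{thm.reg}).
\item $A$ has only finitely many point modules (Theorem \ref{thm.pt}).
\item Every graded automorphism of $A$ is scalar, the Nakayama automorphism has order $\ell$, and distinct parameters give non-isomorphic algebras (Theorem \ref{thm.aut}).
\item $A$ is not a normal extension of a 3-dimensional regular algebra, and it is not a Zhang twist of a Calabi-Yau algebra or of a $\ZZ^2$-graded algebra (Corollary \ref{cor.new}).
\end{enumerate}
We do not decide regularity for the non-admissible parameters, and we do not claim that these are the only examples.

\section{Preliminaries}

We treat the two cases together by setting
$$(n,m,\ell)=(2,3,7)\quad\text{or}\quad (n,m,\ell)=(3,2,5),$$
so that $\ell=2m+1$. In this section the base field $F$ is arbitrary.

\subsection{Superpotentials}

Let $V$ be a vector space with basis $x,y$ if $n=2$ and $x,y,z$ if $n=3$. We call the basis elements \emph{letters}. Let $T$ be the tensor algebra of $V$, and let $\tr:T\to T/[T,T]$ be the quotient map. Its target has a basis consisting of the cyclic words. We regard a tensor in $V^{\otimes d}$ as a multilinear form on $(\PP^{n-1})^d$, and we put $X:=(\PP^{n-1})^{m-1}$. Thus $X$ is $\PP^1\times\PP^1$ or $\PP^2$.

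The linear map $\rho$ moves the last letter of a word to the front. For a word $u$ of length $d$, we write $\<u\>:=\sum_{i=0}^{d-1}\rho^i(u)$. For a letter $b$, the operator $\partial_b$ removes an initial $b$ from a word, or a final $b$ if it is written on the right, and it kills the other words. A \emph{superpotential} is a tensor $\sfw\in V^{\otimes (m+1)}$ with $\rho(\sfw)=\sfw$. It satisfies
\begin{equation}\label{eq.cyc}
\textstyle\sum_b\,[b,\partial_b\sfw]=0.
\end{equation}
We call $\sfw$ \emph{nondegenerate} if the matrix ${\bf M}(\sfw):=(\partial_b\sfw\partial_{b'})$ has rank at least $n-1$ at every point of $X$.

\begin{definition}
Let $R\subset V^{\otimes m}$ be a subspace with basis $f_1,\dots,f_{n-1}$, and let $c^\ell=1$. A \emph{$c$-potential} over $R$ is a tensor $\sfu=\sum_jf_jg_j\in R\otimes V^{\otimes(m+1)}$ such that
\begin{equation}\label{eq.master}
\sum_{i=0}^{\ell-1}c^i\rho^i(\sfu)=0.
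\end{equation}
We put $A(R,\sfu):=T/(f_1,\dots,f_{n-1},g_1,\dots,g_{n-1})$.
\end{definition}

For $\sfu'\in R\otimes V\otimes R$, the tensor $\sfu'-c^m\rho^m(\sfu')$ is a $c$-potential, which we call \emph{trivial}. Adding it to $\sfu$ does not change $A(R,\sfu)$. If $R\otimes V\cap V\otimes R=0$, then $\sfu'$ is determined by this tensor, so the trivial $c$-potentials form a space of dimension $n(n-1)^2$.

\subsection{AS-regular Algebras}

A graded algebra $A$ of finite GK-dimension is \emph{AS-regular} of dimension $d$ if it has global dimension $d$ and $\Ext^*_A(F,A)$ is one-dimensional and concentrated in cohomological degree $d$. In this case $\Ext^d_{A^e}(A,A^e)$ is, up to a shift, the bimodule $A$ twisted by the \emph{Nakayama automorphism}. The algebra is \emph{Calabi-Yau} if this automorphism is the identity (see \cite[Lemma 1.2]{RRZ}).

For brevity, we call $A$ \emph{good} if it is a 4-dimensional noetherian AS-regular domain with minimal resolution
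\begin{equation}\label{eq.res}
0\to A(-\ell)\to A(1-\ell)^n\to A(-m)^{n-1}\oplus A(-m-1)^{n-1}\to A(-1)^n\to A\to F\to 0.
\end{equation}

\begin{theorem}\label{thm.cks}
Let $F$ be algebraically closed, $\sfw$ a nondegenerate superpotential, and $v$ a letter. Then $T/(\partial_b\sfw,\ [b,\partial_v\sfw]\mid b\neq v)$ is good.
\end{theorem}

\begin{proof}
The Jacobian algebra of $\sfw$ is a 3-dimensional noetherian AS-regular domain by \cite[Theorems 1 and 8.1]{ATV} and \cite[Theorem 3.9]{ATV2}, and it is Calabi-Yau by \cite{MS2}. By \cite[Theorem 1.1, Corollary 1.2]{CKS}, which hold over any field, the algebra in the statement is a central extension of it and is a 4-dimensional noetherian AS-regular domain. The shape of the resolution is \cite[Proposition 1.4]{LPWZ}.
\end{proof}

Let $\sfu$ be a $c$-potential and $A=A(R,\sfu)$. Consider the free bimodules $P_1$ on generators $e_b$ and $P_2$ on generators $e_{f_j},e_{g_j}$. Define $d_2(e_r):=\sum r'e_br''$, summing over all factorizations $r'br''$ of the monomials of $r$. For each letter $b$, put
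\begin{equation}\label{eq.syz}
s_b:=\sum_j\Bigl(\sum_{g_j=g'bg''}c^{|g''|}g''e_{f_j}g'+\sum_{f_j=f'bf''}c^{m+1+|f''|}f''e_{g_j}f'\Bigr)\in P_2 .
\end{equation}
If we replace each $e_r$ by $r$ and compute in $T$, we obtain the left side of \eqref{eq.master} with a final $b$ removed. This is zero, so $d_2(s_b)=0$. All of this is valid over any commutative base ring.

\begin{lemma}\label{lem.syz}
Suppose that $A=A(R,\sfu)$ is good.
\begin{enumerate}
\item The elements $s_b\otimes 1\in P_2\otimes_AF$ generate the kernel of $d_2\otimes_AF$.
\item The Nakayama automorphism acts on $V$ as multiplication by $c$ or $c^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $s_b\otimes1=\sum_j\bigl(c^m(\partial_bg_j)e_{f_j}+c^{2m}(\partial_bf_j)e_{g_j}\bigr)$, of degree $\ell-1$. By \eqref{eq.res}, it suffices to show that these $n$ elements are linearly independent. A dependence would give scalars $\psi_b$, not all zero, with $\sum_b\psi_b\partial_br=0$ in $A$ for every defining relation $r$. Then $e_b\mapsto\psi_b$ would be a 1-cocycle on the minimal resolution of the right module $F$, and it would not be a coboundary. This contradicts the vanishing of $\Ext^1(F,A)$.

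(2) By (1), the $s_b$ define the third differential $d_3$ of the minimal bimodule resolution of $A$. The dual of $d_2$ is $e_b^\vee\mapsto\sum r''e_r^\vee r'$. Identify $e_{g_j}^\vee$ with $e_{f_j}$ and $e_{f_j}^\vee$ with $c^{m+1}e_{g_j}$. Then \eqref{eq.syz} shows that $d_3$ is obtained from $d_2^\vee$ by applying the automorphism $a\otimes a'\mapsto c^{|a|}a\otimes a'$ of $A\otimes A$.

Since $\Ext^i_{A^e}(A,A^e)=0$ for $i\leq1$, the kernel of $d_2^\vee$ is freely generated by $\sum_b(be_b^\vee-e_b^\vee b)$. Hence the kernel of $d_3$ is freely generated by $\sum_b(c\,be_b^\vee-e_b^\vee b)$. Dualizing, $\Ext^4_{A^e}(A,A^e)$ is $A$ twisted by the scalar $c^{\pm1}$.
\end{proof}

\begin{lemma}\label{lem.lift}
Let $\cO$ be a valuation ring with fraction field $K$ and residue field $F$. Let $\sfu=\sum_jf_jg_j$ be a $c$-potential over $K$, where the $f_j$ and $g_j$ have coefficients in $\cO$. If the algebra over $F$ defined by the reductions $\bar f_j,\bar g_j$ is good, then $A(R,\sfu)$ is good.
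\end{lemma}

\begin{proof}
Let $\cA$ be the $\cO$-algebra with relations $f_j,g_j$. The elements \eqref{eq.syz} give a complex of left modules
$$\cA(1-\ell)^n\xrightarrow{\ d_3\ }\cA(-m)^{n-1}\oplus\cA(-m-1)^{n-1}\xrightarrow{\ d_2\ }\cA(-1)^n,$$
with cokernel $\cA_{\geq1}$. Its reduction is exact in the middle by Lemma \ref{lem.syz}.

We show by induction that each $\cA_d$ is free over $\cO$. In degree $d$, the three terms are free by the inductive hypothesis. If $N$ is the rank of the middle term, then
$$\rank\bar d_2\leq\rank d_2\leq N-\rank d_3\leq N-\rank\bar d_3=\rank\bar d_2 .$$
So $\cA_d\otimes K$ and $\cA_d\otimes F$ have the same dimension, and $\cA_d$ is free.

By Nakayama's lemma in each degree, \eqref{eq.res} now lifts to a free resolution of $\cO$ over $\cA$. The dual complex consists of finite free $\cO$-modules in each degree, and its reduction has one-dimensional total cohomology, located at the last term. The same therefore holds over $K$. So $A=\cA\otimes K$ is AS-regular with a resolution \eqref{eq.res}.

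A nonzero homogeneous element of $A$ can be rescaled to have nonzero reduction, so $A$ is a domain. For a graded one-sided ideal $J\subset A$, the reduction of $J\cap\cA$ is a one-sided ideal with the same Hilbert series as $J$. Strictly ascending chains therefore reduce to strictly ascending chains, and $A$ is noetherian.
\end{proof}

\section{Construction of Potentials}

\subsection{Relations from a Cuspidal Curve}

From now on, $\z\in k$ is a primitive $\ell$-th root of unity. Let $E$ be the rational curve with affine coordinate $t$ and one ordinary cusp at $t=\infty$. The map $\tau(t):=\z t+1$ is an automorphism of $E$ of order $\ell$. Define $p:E\to\PP^{n-1}$ by
$$(x:y)=(t^2:1)\quad(n=2),\qquad (x:y:z)=(1:t:t^3)\quad(n=3).$$
The map $t\mapsto(p(t),\dots,p(\tau^{m-2}t))$ is a closed embedding, by which we regard $E$ as a curve in $X$.

By substitution, the following tensors vanish at $(p(t),\dots,p(\tau^{m-1}t))$ for all $t$. For $n=2$,
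\begin{align*}
r_1&=\z^3xy^2-\z(1+\z)yxy+y^2x-(1+\z)y^3,\\
r_2&=\z^5x^2y-\z^2(1+\z)xyx+yx^2+\z^2(1-\z^2)xy^2-(1+\z)(1+2\z)yxy+\z(1+\z)y^3.
\end{align*}
For $n=3$,
\begin{align*}
r_1&=xy-\z yx-x^2,\\
r_2&=xz-\z^3zx-3\z y^2-x^2,\\
r_3&=\z yz-\z^3zy-xz-\z^3zx+xy+\z yx.
\end{align*}
Table \ref{tab1} defines a subspace $R\subset V^{\otimes m}$ and a polynomial $P(\theta)$, which depend on $n-1$ parameters in $k$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|l|l|l|}
\hline
$n$ & basis of $R$ & $P(\theta)$ & residues\\
\hline\hline
2 & $r_2+\kappa r_1$ & $\z\theta^2-2(1+\z)\theta+1+\z-\kappa$ & $\kappa\equiv4$\\
\hline
3 & $r_2+\kappa r_1,\ \ r_3-\lambda r_1$ & $\theta^3+\kappa\theta+\lambda$ & $\kappa\equiv2,\ \lambda\equiv1$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The relations of lower degree}\label{tab1}
\end{table}

\begin{definition}
The parameters are \emph{admissible} if the following conditions hold.
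\begin{enumerate}
\item[(A1)] They lie in a valuation ring $\cO$ of $k$ of residue characteristic $\ell$, and they have the residues listed in Table \ref{tab1}.
\item[(A2)] The Galois group of $P$ over the field $K_0$ generated by $\z$ and the parameters is $\mathfrak S_n$.
\end{enumerate}
\end{definition}

\begin{example}
Parameters that are algebraically independent over $\QQ$ are admissible, where (A1) follows from the extension theorem for places.

For $n=2$, every $\kappa\in4+7\ZZ$ is admissible. Indeed, the discriminant of $P$ is $4(1+\z+\z\kappa)$, and modulo $1-\z$ this is a non-square in $\ZZ/7$.

For $n=3$, the pair $(\kappa,\lambda)=(2,1)$ is admissible. Indeed, $\theta^3+2\theta+1$ is irreducible over $\QQ(\z)$, and its discriminant $-59$ is not a square there.
\end{example}

We fix admissible parameters, and we write $\theta_1,\dots,\theta_n$ for the roots of $P$. Let $S\subset(\PP^{n-1})^m$ be the zero scheme of $R$. Let $\pi,\pi':S\to X$ be the projections omitting the last and the first factor, respectively.

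\begin{lemma}\label{lem.base}
The maps $\pi$ and $\pi'$ are the blow-ups of $X$ at distinct points $a_1,\dots,a_n$ and $b_1,\dots,b_n$ of $E\setminus\{\infty\}$, respectively. No $\tau$-orbit contains both some $a_j$ and some $b_{j'}$. The curves contracted by $\varphi:=\pi'\pi^{-1}$ or by $\varphi^{-1}$ together form an ample divisor.
\end{lemma}

\begin{proof}
(Case $n=2$) Put $f=r_2+\kappa r_1$. At the triple $(p(\tau^{-1}\theta),p(\theta),p(\tau\theta))$, the coefficient of $x$ in the last variable of $f$ is $-P(\theta)$. The coefficient of $x$ in the first variable is $-\z^3P(-\theta)$. Since $f$ vanishes at this triple, it vanishes identically in the last variable at $a_j:=\tau^{-1}\theta_j$, and in the first variable at $b_j:=-\theta_j$.

View $f$ as a bilinear form in its outer variables. Its determinant is a quadratic form in the middle variable which does not vanish at $y=0$. Its zeros are therefore the two distinct points $p(\theta_1),p(\theta_2)$. At these points the form has rank 1, because $xyx$ occurs in $f$. So $\pi$ and $\pi'$ are blow-ups as stated. The map $\varphi$ contracts two fibres of one ruling of $X$, and $\varphi^{-1}$ contracts two fibres of the other.

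Suppose that $\tau^i(-\theta_j)=\theta_{j'}$. We have $\theta_j\notin K_0$ and $\theta_1+\theta_2\in K_0$, so comparing coefficients of $\theta_j$ gives $\z^i=\pm1$. Then $\tau^i$ is the identity and $\theta_j+\theta_{j'}=0$, which is false.

(Case $n=3$) The bilinear form $\theta^3r_1-\theta r_2+r_3$ has $p((\theta+1)/\z)$ in its left kernel and $p(\theta-1)$ in its right kernel. It belongs to $R$ when $P(\theta)=0$. Since $r_2+\kappa r_1$ is nonsingular, the pencil $R$ has exactly three distinct singular members and can be diagonalized. Thus, in suitable bases of the source and the target, $\varphi$ is the standard quadratic Cremona transformation. Its base points are $a_j:=(\theta_j+1)/\z$, and those of its inverse are $b_j:=\theta_j-1$. The contracted curves are lines.

Suppose that $\tau^i(b_j)=a_{j'}$. Then $\theta_{j'}\in K_0(\theta_j)$, so $j=j'$ by (A2). Comparing coefficients of $\theta_j$ gives $\tau^i=\tau^{-1}$. But $\tau^{-1}(b_j)=(\theta_j-2)/\z\neq a_j$.
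\end{proof}

\subsection{Periodic Chains}

A \emph{chain} is a sequence of points $p_i\in\PP^{n-1}$ such that $R$ vanishes on any $m$ consecutive terms. Its \emph{states} are the points $q_i:=(p_i,\dots,p_{i+m-2})\in X$. The map $\varphi$ agrees with $\tau$ on $E\setminus\{a_1,\dots,a_n\}$, so Lemma \ref{lem.base} gives the following two facts.
\begin{enumerate}
\item[(C1)] We have $q_{i+1}=\varphi(q_i)$ unless $q_i$ is some $a_j$. We have $q_i=\varphi^{-1}(q_{i+1})$ unless $q_{i+1}$ is some $b_j$.
\item[(C2)] If $q_i=b_j$, then $q_{i+r}=\tau^r(b_j)$ for all $r\geq0$. If $q_i=a_j$, then $q_{i-r}=\tau^{-r}(a_j)$ for all $r\geq 0$.
\end{enumerate}
An irreducible curve in $X$ is \emph{periodic} if no iterate of $\varphi$ contracts it and some iterate maps it onto itself.

\begin{lemma}\label{lem.curve}
The only periodic curve is $E$.
\end{lemma}

\begin{proof}
Suppose that there is another one, and let $C$ be the union of its images. Then $E\not\subset C$. The strict transforms of $C$ under $\pi$ and $\pi'$ coincide, and the same holds for $E$.

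For $q\in E\setminus\{\infty\}$, let $I(q)$ be the local intersection number of $C$ and $E$ at $q$. Let $\alpha(q)$ be the multiplicity of $C$ at $q$ if $q$ is some $a_j$, and 0 otherwise. Define $\beta(q)$ likewise using the $b_j$. Computing the local intersection number of the strict transforms through $\pi$ and through $\pi'$, we get
$$I(q)-\alpha(q)=I(\tau q)-\beta(\tau q).$$
Summing over a $\tau$-orbit gives $\sum\alpha=\sum\beta$ on that orbit. One of the two sums is zero by Lemma \ref{lem.base}, so both are.

Hence $C$ contains none of the $a_j,b_j$. Then $\varphi$ and $\varphi^{-1}$ are defined along $C$ and preserve it, so $C$ misses every curve that they contract. This contradicts the ampleness in Lemma \ref{lem.base}.
\end{proof}

Let $Y:=(\PP^{n-1})^\ell$, with factors indexed by $\ZZ/\ell$. Let $H_i$ be the pullback of $\cO(1)$ from the $i$-th factor, and put
$$\cL:=\bigotimes_iH_i,\qquad \cE:=\bigoplus_iR^*\otimes H_i\otimes\cdots\otimes H_{i+m-1}.$$
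Then $\rank\cE=\dim Y$ and $\det\cE\otimes\omega_Y\cong\cL$. The $\ell$-periodic chains form the zero scheme $Z$ of a section of $\cE$. The map $t\mapsto(p(\tau^it))_i$ embeds $E$ in $Z$. We call a point of $Z$ \emph{special} if one of its states is some $a_j$ or $b_j$. By (C2), special points lie on $E$.

\begin{lemma}\label{lem.Z}
The schemes $Z$ and $E$ coincide near each special point. The ideal of $E$ in $Z$ has finite support.
\end{lemma}

\begin{proof}
Consider a special point passing through $b_j$. None of its states is an $a_{j'}$, so near it $Z$ is isomorphic to the fixed scheme of $\varphi^\ell$. The differential of $\varphi^\ell$ is the identity on the tangent line of $E$. It is also singular, because $\varphi$ contracts a curve through $\tau^{-1}(b_j)$. So its eigenvalues are 1 and 0, the tangent space of $Z$ is one-dimensional, and $Z=E$ locally. For $a_j$, use $\varphi^{-1}$ instead. In particular, $Z$ is generically reduced along $E$.

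By (C1), a point of $Z\setminus E$ is determined by its state $q_0$. This state lies outside $E$ and is fixed by $\varphi^\ell$, which is a local isomorphism there. Infinitely many such points would give a periodic curve other than $E$, contrary to Lemma \ref{lem.curve}.
\end{proof}

\subsection{Existence of Potentials}

\begin{theorem}\label{thm.pot}
There is $c\in\{\z,\z^{-1}\}$ such that the space of $c$-potentials over $R$, modulo the trivial ones, is one-dimensional. If $\sum_jf_jg_j$ is a nontrivial $c$-potential, then on each special chain some $g_j$ is nonzero on some $m+1$ consecutive terms.
\end{theorem}

\begin{proof}
Let $\cK$ be the Koszul complex of $Z$, with $\Lambda^i\cE^\vee$ in degree $-i$, and let $\cH_i$ be its homology sheaves. We compute the hypercohomology group $\mathbb H^{-1}(Y,\cK\otimes\cL)$ in two ways.

First we use the terms of $\cK$. Each line bundle summand of $\cK\otimes\cL$ corresponds to a subset of the equations of $Z$. It has degree $1-\mu_i$ on the $i$-th factor, where $\mu_i\leq n+1$ is the number of chosen equations involving that factor. It has no cohomology if $2\leq\mu_i\leq n$ for some $i$. Moreover, $\mu_i=n+1$ implies $\mu_{i\pm1}\geq2$.

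So only two kinds of summands contribute. One is the last term of $\cK$, which contributes only to $\mathbb H^0$. The others have all $\mu_i\leq1$. These involve at most two equations and have only $H^0$. Hence $\mathbb H^{-1}$ is the middle homology of
$$\bigoplus_{i\in\ZZ/\ell}\rho^i(R\otimes V\otimes R)\longrightarrow\bigoplus_{i\in\ZZ/\ell}\rho^i(R\otimes V^{\otimes(m+1)})\longrightarrow V^{\otimes\ell}.$$
The group $\ZZ/\ell$ acts on this complex by rotation. The eigenvectors in the middle term are the families $(c^i\rho^i\sfu)_i$ with $c^\ell=1$. Such a family is a cycle exactly when $\sfu$ is a $c$-potential, and a boundary exactly when $\sfu$ is trivial.

Next we use the homology of $\cK$. Put $N=\dim Y$. By Lemma \ref{lem.Z}, $Z$ is defined by $N$ equations and has codimension $N-1$. So $\cH_i=0$ for $i\geq2$, and the self-duality of the Koszul complex gives
$$\cH_1\otimes\cL\cong{\mathcal Ext}^{N-1}(\cO_Z,\omega_Y)\cong{\mathcal Ext}^{N-1}(\cO_E,\omega_Y)=\omega_E .$$
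The second isomorphism holds because the ideal of $E$ in $Z$ has finite support. Therefore
$$\mathbb H^{-1}(Y,\cK\otimes\cL)\cong H^0(E,\omega_E)=k\,dt .$$

These isomorphisms commute with rotation. Indeed, the only choice involved is the isomorphism $\det\cE\otimes\omega_Y\cong\cL$. The two natural linearizations differ by a character of $\ZZ/\ell$ defined over $\QQ$, and such a character is trivial since $\ell$ is odd. Rotation acts on $E$ as $\tau^{\pm1}$, hence on $dt$ as $\z^{\pm1}$. This proves the first assertion.

Near a special point, $Z=E$ is smooth. So $N-1$ of the local equations, say $\sigma_1,\dots,\sigma_{N-1}$, cut it out transversally, and the last is $\sigma_N=\sum_ih_i\sigma_i$. The sheaf $\cH_1$ is locally generated by the cycle $(-h_1,\dots,-h_{N-1},1)$, while boundaries vanish along $Z$. Hence every cycle representing a local generator is nonzero at the point. Since $dt$ generates $\omega_E$, this applies to $(c^i\rho^i\sfu)_i$ for nontrivial $\sfu$. The components of this cycle are, up to nonzero scalars, the values of the $g_j$ on consecutive terms of the chain.
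\end{proof}

For the rest of the paper, $A:=A(R,\sfu)$, where $\sfu$ is a nontrivial $c$-potential as in Theorem \ref{thm.pot}. This algebra does not depend on the choice of $\sfu$. It is defined over $K_0$, since \eqref{eq.master} is a linear system over $K_0$.

\section{Regularity}

Let $\cO$ be as in (A1), and let $F$ be its residue field. Then $F$ is algebraically closed of characteristic $\ell$, and $\z$ and $c$ reduce to 1. Let $\bar R$ be the reduction of $R$. We change the basis of $V$ over $F$ as in Table \ref{tab2}, which also defines a letter $v$ and two superpotentials $\sfw$ and $\sfw_0$.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|}
\hline
& $n=2$, $\ell=7$ & $n=3$, $\ell=5$\\
\hline\hline
substitution & $(x,y)\mapsto(x+6y,\,y)$ & $(x,y,z)\mapsto(y-x,\,2y-x,\,3x-z)$\\
\hline
$\sfw$ & $\<x^2y^2\>-\<xyxy\>-2\<xy^3\>$ & $\<x^2y\>+\<y^2z\>+\<x^2z\>-2\<xzy\>$\\
\hline
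$v$ & $x$ & $z$\\
\hline
weights of letters & $(0,1)$ & $(1,2,0)$\\
\hline
$\sfw_0$ & $-2\<xy^3\>$ & $\<x^2y\>+\<y^2z\>$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Reduction to characteristic $\ell$}\label{tab2}
\end{table}

For $n=2$, the substitution takes $\bar r_2+4\bar r_1$ to
$$\partial_y\sfw=x^2y-2xyx+yx^2-2(xy^2+yxy+y^2x).$$
For $n=3$, it takes $\bar r_2+2\bar r_1$ to $-\partial_x\sfw-\partial_y\sfw$, and $\bar r_3-\bar r_1$ to $-2\partial_x\sfw-\partial_y\sfw$, where
$$\partial_x\sfw=xy+yx+xz+zx-2zy,\qquad\partial_y\sfw=x^2+yz+zy-2xz .$$
In both cases, $\bar R$ is spanned by the $\partial_b\sfw$ with $b\neq v$.

The superpotential $\sfw_0$ is the part of $\sfw$ of highest weight. So there is a superpotential $\sfw_s$ over $F[s]$ which equals $\sfw_0$ at $s=0$, and which over $F(s)$ is obtained from a multiple of $\sfw$ by rescaling the letters other than $v$. Let $R_0$ be the span of the $\partial_b\sfw_0$ with $b\neq v$.

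For $n=3$, the commutative images of $\partial_x\sfw$ and $\partial_y\sfw$ have exactly three common zeros,
\begin{equation}\label{eq.three}
(0:1:0),\qquad(0:0:1),\qquad(3:1:1),
\end{equation}
as one sees from the fact that their sum is $x(x+2y)$. These points are not collinear.

\begin{lemma}\label{lem.nondeg}
The superpotentials $\sfw+\mu v^{m+1}$, for every $\mu\in F$, and $\sfw_0+v^{m+1}$ are nondegenerate.
\end{lemma}

\begin{proof}
(Case $n=2$) The two matrices are
$$\begin{pmatrix}y^2+\mu x^2&xy-2yx-2y^2\\ yx-2xy-2y^2&x^2-2xy-2yx\end{pmatrix},\qquad
\begin{pmatrix}x^2&-2y^2\\-2y^2&-2xy-2yx\end{pmatrix}.$$
The entries of the second have no common zero in $\PP^1\times\PP^1$. If the off-diagonal entries of the first vanish, then the two points coincide and satisfy $y(x+2y)=0$. The last entry is then $x(x-4y)\neq0$.

(Case $n=3$) The two matrices are
$$\begin{pmatrix}y+z&x-2z&x\\x&z&y-2x\\x-2y&y&\mu z\end{pmatrix},\qquad
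\begin{pmatrix}y&x&0\\x&z&y\\0&y&z\end{pmatrix}.$$
The second has $y^2$, $yz-x^2$ and $z^2-y^2$ among its minors, so its rank is at least 2.

Let $M$ be the value of the first at a point $q$. The skew-symmetric part of $M$ is nonzero with kernel $q$. If $M$ has rank at most 1, then $M=\xi\eta^T$ with independent vectors $\xi,\eta$, both orthogonal to $q$. So $Mq=0$, and $q$ is one of the points \eqref{eq.three}. But the minor $(y+z)(y-2x)-x^2$ is nonzero at the first of them, and the minor $(y+z)z-x(x-2z)$ is nonzero at the other two.
\end{proof}

For $h=\alpha\,\partial_v\sfw+\beta v^m$ with $\alpha,\beta\in F$, put
$$\sfu_h:=\sum_{b\neq v}(\partial_b\sfw)\,[b,h].$$
By \eqref{eq.cyc}, $\tr(\sfu_h)=\tr([v,\partial_v\sfw]\,h)=0$. So $\sfu_h$ is a 1-potential over $\bar R$.

\begin{proposition}\label{prop.good}
If $(\alpha,\beta)\neq(0,0)$, then $A(\bar R,\sfu_h)$ is good.
\end{proposition}

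\begin{proof}
If $\alpha\neq0$, apply Theorem \ref{thm.cks} to $\sfw+(\beta/\alpha)v^{m+1}$, using Lemma \ref{lem.nondeg}.

If $\alpha=0$, consider the 1-potential $\sum_{b\neq v}(\partial_b\sfw_s)[b,v^m]$ over $F[[s]]$. At $s=0$, its algebra is $T/(R_0,\ [b,v^m]\mid b\neq v)$. The tensor $\partial_v\sfw_0$ is a multiple of $y^m$, and $y^m$ commutes modulo $R_0$ with each letter $b\neq v$. So this is the algebra that Theorem \ref{thm.cks} attaches to $\sfw_0+v^{m+1}$, and it is good. By Lemma \ref{lem.lift}, the generic fibre is good. The generic fibre is isomorphic to $A(\bar R,\sfu_h)\otimes F((s))$, so $A(\bar R,\sfu_h)$ is good.
\end{proof}

\begin{proposition}\label{prop.all}
We have $\bar R\otimes V\cap V\otimes\bar R=0$. Every 1-potential over $\bar R$ is the sum of a trivial one and some $\sfu_h$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop.good} and \eqref{eq.res}, the relations $\bar R$ have no syzygy in degree $m+1$. This is the first assertion. For the same reason, $\sfu_h$ is nontrivial when $(\alpha,\beta)\neq(0,0)$, since a good algebra needs relations of degree $m+1$. So it suffices to show that the 1-potentials form a space of dimension at most $n(n-1)^2+2$.

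Let $\sfu$ be a 1-potential. Since $\ell$ is prime, every word of length $\ell$ other than a power of a letter has $\ell$ distinct rotations. So \eqref{eq.master} implies that $\tr(\sfu)$ is a combination of the $\tr(b^\ell)$. The commutative image of $\sfu$ is then the $\ell$-th power of a linear form. This power is divisible by $xy^2$ if $n=2$, and it vanishes at the points \eqref{eq.three} if $n=3$. Hence it is zero, and $\tr(\sfu)=0$.

By semicontinuity in the family $\sfw_s$, it now suffices to bound the dimension of the kernel of $\tr$ on $R_0\otimes V^{\otimes(m+1)}$ by 4 if $n=2$, and by 14 if $n=3$.

\medskip\noindent(Case $n=2$) Here $R_0$ is spanned by $f=xy^2+yxy+y^2x$. We solve $\tr(fg)=0$ in each bidegree. Neither $x^4$ nor $y^4$ is a solution.

For $g=\sum_j\gamma_jx^jyx^{3-j}$, the coefficients of $y^3x^4$, $y^2xyx^3$ and $y^2x^2yx^2$ in $\tr(fg)$ are
$$\gamma_0+\gamma_3,\qquad\gamma_0+\gamma_1+\gamma_3,\qquad\gamma_1+\gamma_2 .$$
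This leaves at most one dimension.

For $g=\sum_j\gamma_jy^jxy^{3-j}$, the coefficients of $x^2y^5$ and $xyxy^4$ are $\gamma_0+\gamma_3$ and $\gamma_0+\gamma_1+\gamma_2+\gamma_3$. This leaves at most two dimensions.

For $g=\gamma_1x^2y^2+\gamma_2xyxy+\gamma_3xy^2x+\gamma_4yx^2y+\gamma_5yxyx+\gamma_6y^2x^2$, the five cyclic words have coefficients
$$\gamma_1+\gamma_6,\quad\gamma_1+\gamma_4+\gamma_5,\quad\gamma_2+\gamma_4+\gamma_6,\quad\gamma_1+2\gamma_3+\gamma_4+\gamma_6,\quad2\gamma_2+\gamma_3+2\gamma_5 .$$
Their vanishing gives $\gamma_4=-2\gamma_3$ and $9\gamma_3=0$, and it leaves one dimension. The total is at most 4.

\medskip\noindent(Case $n=3$) The source has dimension 54, and there are 51 cyclic words of length 5. The cokernel is the degree 5 part of $B/[B,B]$, where $B=T/(R_0)$. So we must show that this part has dimension at most 11.

The relations of $B$ are $xy+yx$ and $x^2+yz+zy$. For a word $u$ in $x,z$, we therefore have $yu-(-1)^{|u|}uy=\delta(u)$, where $\delta$ is the odd derivation with $\delta(x)=0$ and $\delta(z)=-x^2$. Also $y^2$ is central, and $B_5$ is spanned by the elements $y^ju$ with $|u|=5-j$. We write $\equiv$ for equality modulo commutators.

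For $j=2,4$, we have $2y^ju\equiv y^{j-1}\delta(u)$, so these elements are redundant. For $j=1,3$ and $a\in\{x,z\}$, we have $y^jua\equiv-y^jau+y^{j-1}\delta(a)u$. So, modulo smaller $j$, a rotation of the word only changes the sign, and powers of a single letter vanish. This leaves $y^5$, $y^3xz$, and the four elements $yu$ with $u=x^3z,\ x^2z^2,\ xzxz,\ xz^3$.

For $j=0$, there are 8 cyclic words. They satisfy $\delta(u)\equiv0$ for $|u|=4$, and
$$\delta(x^3z)=x^5,\qquad\delta(xzxz)\equiv2x^4z,\qquad\delta(xz^3)\equiv2x^3z^2-xzx^2z$$
are three independent relations. The total is at most $6+5=11$.
\end{proof}

\begin{theorem}\label{thm.reg}
The algebra $A$ is a 4-dimensional noetherian AS-regular domain, with $n$ generators and minimal resolution \eqref{eq.res}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop.all}, $R\otimes V\cap V\otimes R=0$, since this holds after reduction. By Theorem \ref{thm.pot}, the $c$-potentials over $R$ therefore form a space of dimension $n(n-1)^2+1$. Those with coefficients in $\cO$ form a saturated lattice, which reduces to a space of 1-potentials over $\bar R$ of the same dimension.

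The trivial 1-potentials span only $n(n-1)^2$ dimensions, and they are the reductions of the trivial $c$-potentials in the lattice. So some $c$-potential $\sfu$ with coefficients in $\cO$ has nontrivial reduction. It is itself nontrivial, and hence defines $A$. By Propositions \ref{prop.all} and \ref{prop.good}, its reduction defines a good algebra. Lemma \ref{lem.lift} completes the proof.
\end{proof}

\section{Point Modules and Automorphisms}

\subsection{Point Modules}

By \cite[Section 3]{ATV}, the isomorphism classes of right point modules over $A$ correspond to the chains $(p_i)_{i\geq0}$ such that every $g_j$ vanishes on any $m+1$ consecutive terms. We call these \emph{point chains}.

\begin{theorem}\label{thm.pt}
Up to isomorphism, $A$ has only finitely many left and right point modules.
\end{theorem}

\begin{proof}
We treat right modules. For left modules, reverse the chains and exchange the $a_j$ with the $b_j$.

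By Theorem \ref{thm.pot}, a point chain cannot follow a special chain through all $\ell$ of its windows of length $m+1$. By (C2), it follows that no state of a point chain is a $b_j$, and that $q_i$ is not an $a_j$ for $i>\ell$. By (C1), a point chain is therefore determined by $q_{\ell+1}$. This state belongs to the set $\Sigma\subset X$ of initial states of those point chains which avoid all the $a_j$ and $b_j$. So it suffices to show that $\Sigma$ is finite.

The map $\varphi$ sends $\Sigma$ injectively into itself. By Theorem \ref{thm.pot}, a general point of $E$ does not give a point chain. So $\Sigma$ is not dense in $X$, and $\Sigma\cap E$ is finite.

If $\Sigma$ were infinite, its closure would have finitely many one-dimensional components, and at least one. None of them is $E$. By injectivity, $\varphi$ contracts none of them, so it maps each onto another. One of them would be periodic, contrary to Lemma \ref{lem.curve}.
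\end{proof}

\subsection{Automorphisms}

\begin{theorem}\label{thm.aut}
\begin{enumerate}
\item Every graded automorphism of $A$ acts on $V$ as a scalar.
\item The Nakayama automorphism of $A$ acts on $V$ as a primitive $\ell$-th root of unity.
\item Distinct choices of $\z$ and admissible parameters give non-isomorphic graded algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (2) is Lemma \ref{lem.syz}(2).

For (1) and (3), let $A'$ be defined by $\z'$ and $R'$. A graded isomorphism between $A$ and $A'$ is given by a linear automorphism $\sigma$ of $V$ that matches $R$ with $R'$. The induced automorphism of $X$ conjugates $\varphi$ to $\varphi'$. By Lemma \ref{lem.curve}, it identifies the two cuspidal curves, and it conjugates $\tau$ to $\tau'$.

On the normalizations, it fixes $\infty$ and preserves the linear system spanned by $1,t^2$ or by $1,t,t^3$. So it has the form $t\mapsto\nu t$. The identity $\nu(\z t+1)=\z'\nu t+1$ gives $\nu=1$ and $\z=\z'$. Hence $\sigma$ is a scalar and $R=R'$, so the parameters agree.
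\end{proof}

\begin{corollary}\label{cor.new}
The algebra $A$ has no graded quotient that is a 3-dimensional AS-regular algebra, so it is not a normal extension of one. Moreover, $A$ is not the Zhang twist, by a graded automorphism, of a Calabi-Yau algebra or of an algebra with a $\ZZ^2$-grading that properly refines its grading.
\end{corollary}

\begin{proof}
A 3-dimensional AS-regular algebra has infinitely many point modules by \cite{ATV}, so the first assertion follows from Theorem \ref{thm.pt}.

Suppose that $A$ is the twist of $B$ by $\sigma$. Then $\sigma$ is also a graded automorphism of $A$, so it is a scalar, and $B\cong A$. By Theorem \ref{thm.aut}, $A$ is not Calabi-Yau. It also has no proper refinement of its grading, since one would give non-scalar automorphisms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M. Artin and W. Schelter, Graded algebras of global dimension 3,
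{\it Adv. Math.} {\bf 66} (1987), 171--216.

\bibitem{ATV}
M. Artin, J. Tate and M. Van den Bergh,
Some algebras associated to automorphisms of elliptic curves,
The Grothendieck Festschrift, Vol. I, {\it Progr. Math.} {\bf 86}, Birkh\"auser, 1990, 33--85.

\bibitem{ATV2}
M. Artin, J. Tate and M. Van den Bergh,
Modules over regular algebras of dimension 3,
{\it Invent. Math.} {\bf 106} (1991), 335--388.

\bibitem{C}
T. Cassidy, Global dimension 4 extensions of Artin-Schelter regular algebras,
{\it J. Algebra} {\bf 220} (1999), 225--254.

\bibitem{CKS}
A. Chirvasitu, R. Kanda and S. P. Smith,
New Artin-Schelter regular and Calabi-Yau algebras via normal extensions,
{\it Trans. Amer. Math. Soc.} {\bf 372} (2019), 3947--3983; arXiv:1706.05754.

\bibitem{I}
C. Ingalls, A classification of four-dimensional Koszul Artin-Schelter regular algebras whose Nakayama automorphism has distinct eigenvalues, arXiv:2612.06596.

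\bibitem{LBSV}
L. Le Bruyn, S. P. Smith and M. Van den Bergh,
Central extensions of three dimensional Artin-Schelter regular algebras,
{\it Math. Z.} {\bf 222} (1996), 171--212.

\bibitem{LPWZ}
D.-M. Lu, J. H. Palmieri, Q.-S. Wu and J. J. Zhang,
Regular algebras of dimension 4 and their $A_\infty$-Ext-algebras,
{\it Duke Math. J.} {\bf 137} (2007), 537--584; arXiv:math/0411497.

\bibitem{Mc}
C. T. McMullen, Dynamics on blowups of the projective plane,
{\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 105} (2007), 49--89.

\bibitem{MS2}
I. Mori and S. P. Smith, $m$-Koszul Artin-Schelter regular algebras,
{\it J. Algebra} {\bf 446} (2016), 373--399.

\bibitem{MS1}
I. Mori and S. P. Smith,
The classification of Calabi-Yau algebras with 3 generators and 3 quadratic relations,
{\it Math. Z.} {\bf 287} (2017), 215--241.

\bibitem{MU}
I. Mori and K. Ueyama,
The classification of 3-dimensional noetherian cubic Calabi-Yau algebras, arXiv:1606.00183.

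\bibitem{RRZ}
M. Reyes, D. Rogalski and J. J. Zhang,
Skew Calabi-Yau algebras and homological identities,
{\it Adv. Math.} {\bf 264} (2014), 308--354.

\bibitem{RZ}
D. Rogalski and J. J. Zhang, Regular algebras of dimension 4 with 3 generators, arXiv:1101.1998.

\bibitem{OSS}
T. Sekiguchi, F. Oort and N. Suwa, On the deformation of Artin-Schreier to Kummer,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 22} (1989), 345--375.

\bibitem{SV}
B. Shelton and M. Vancliff, Some quantum $\PP^3$s with one point,
{\it Comm. Algebra} {\bf 27} (1999), 1429--1443.

\bibitem{SZL}
Y. Shen, G.-S. Zhou and D.-M. Lu,
Regularity criterion and classification for algebras of Jordan type, arXiv:1308.3816.

\bibitem{VVW}
M. Vancliff, K. Van Rompay and L. Willaert, Some quantum $\PP^3$s with finitely many points,
{\it Comm. Algebra} {\bf 26} (1998), 1193--1208.

\bibitem{VdB}
M. Van den Bergh, Calabi-Yau algebras and superpotentials,
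{\it Selecta Math.} {\bf 21} (2015), 555--603.

\end{thebibliography}
\end{document}
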